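\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\KL}{\operatorname{KL}}
\title{On the Space Exponent of Euclidean Diameter\\ in Dynamic Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The known upper and lower bounds for $c$-approximating Euclidean diameter in dynamic streams have space exponents $O(1/c^2)$ and $\Omega(1/(c^2\log c))$. We show that each is tight in a natural model.

If the stream draws from a set of $n$ points known in advance, a deterministic sketch needs only $n^{O(1/(c^2\log c))}$ space, up to logarithmic factors. It comes from an optimal embedding theorem: every $n$-point Euclidean set embeds with distortion $c$ into $\ell_\infty$ of dimension $O(n^{O(1/(c^2\log c))}\log^2 n)$. This improves on Gaussian projection.

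If the points are not known in advance, $\Omega_c(N^{2/(c^2+2)})$ bits are necessary, even for at most $N$ insertions followed by at most $N$ deletions. Indyk's exponent $2/(c^2-1)$ is therefore asymptotically optimal on linear-length streams, including its leading constant. For large $c$ we also attain space $N^{O(1/c^2)}$ with worst-case update time polynomial in the dimension and polylogarithmic in $N$.
\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Deletions change the cost of tracking a diameter. While points only arrive, a few of them give a $(\sqrt2+\varepsilon)$-approximation in any dimension~\cite{as}. Once points can leave, the standard method is to project onto many Gaussian directions and track the extent along each. This method of Indyk~\cite{indyk} gives factor $c$ in space about $N^{2/(c^2-1)}$ for $N$ active points~\cite{psw}.

Two recent papers show that polynomial space is unavoidable. Padaki, Singal, and Waingarten~\cite{psw} prove a lower bound with exponent $\Omega(1/(c^2\log c))$ for algorithms that tolerate streams of unbounded length. Giliberti and Hajiaghayi~\cite{gh} reach the same order on streams of fewer than $2N$ updates, by a different argument. They also give an algorithm with polylogarithmic update time and space $N^{1-\epsilon_c}$ for $c>\sqrt3$, where $\epsilon_c>0$ is small.

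These results leave two questions. Is the factor $\log c$ an artifact of both proofs, or can Gaussian projection be beaten? And do fast updates require nearly linear memory? We answer both. The first answer depends on what the algorithm knows about the points that may appear.

\subsection{Our contribution}

A \emph{factor-$c$ estimate} of a diameter $D$ is a number in $[D/c,D]$. We begin with the model of Khanna, Padaki, Singal, and Waingarten~\cite{kpsw}, in which all updates come from a fixed \emph{universe} and the algorithm may depend on it. Throughout, $C$ denotes a sufficiently large absolute constant.

\begin{theorem}[A known universe]\label{thm:known}
Let $c\ge2$, and let $X$ be a set of $n\ge2$ Euclidean points whose largest and smallest distances have ratio $\Phi$. A deterministic algorithm maintains a factor-$c$ estimate for every dynamic stream on $X$ using
\[
 C\,n^{C/(c^2\log c)}\log n\,\log(2\Phi)
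\]
counters. Each counter holds the total frequency of a fixed subset of $X$.
\end{theorem}

The hard streams of~\cite[Theorem~10.1]{gh} use one fixed universe of $n$ points with polylogarithmic $\Phi$, and require $n^{\Omega(1/(c^2\log c))}$ bits. The optimal exponent in this model is thus $\Theta(1/(c^2\log c))$. The same construction determines the corresponding exponent for embeddings.

\begin{theorem}[Euclidean sets in $\ell_\infty$]\label{thm:embed}
For all $n,c\ge2$, every $n$-point Euclidean set embeds into $\ell_\infty^M$ with distortion at most $c$ and
\[
 M\le C\,n^{C/(c^2\log c)}\log^2 n .
\]
Some $n$-point Euclidean sets require $M\ge C^{-1}n^{1/(Cc^2\log c)}$.
\end{theorem}

For example, the worst-case distortion in a sufficiently large polylogarithmic dimension is $\Theta(\sqrt{\log n}/\log\log n)$. The Gaussian projection bound is $O(\sqrt{\log n/\log\log n})$.

We next turn to the model of~\cite{gh}, where arbitrary grid points may appear and at most $N$ are active at once. Here $\poly(\mathcal L)$ denotes a polynomial in the dimension and the logarithms of the other parameters (Section~\ref{sec:model}).

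\begin{theorem}[Fast updates]\label{thm:fast}
For every $c\ge96$, a randomized one-pass algorithm maintains a factor-$c$ estimate using $N^{C/c^2}\poly(\mathcal L)$ space and $\poly(\mathcal L)$ worst-case update time. On an oblivious stream it is correct at all times with probability at least $1-\delta$. The estimate is cached, together with two current points attaining it whenever it is nonzero.
\end{theorem}

In this model the factor $\log c$ cannot be gained. Call a stream \emph{short} if it inserts at most $N$ distinct points, once each, and then deletes some of them.

\begin{theorem}[Short streams]\label{thm:lower}
Fix an integer $k\ge2$ and $1\le c<\sqrt{2k}$. A randomized one-pass algorithm that returns a factor-$c$ estimate with probability at least $2/3$ at the end of every short stream needs
\[
 \Omega_{c,k}(N^{1/k})
\]
bits. The dimension and the integer coordinates of the hard streams are $O_{c,k}(\log N)$. In particular, every fixed $c\ge\sqrt2$ requires $\Omega_c(N^{2/(c^2+2)})$ bits.
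\end{theorem}

The optimal exponent therefore lies between $2/(c^2+2)$ and $2/(c^2-1)$, so it equals $2/c^2+O(1/c^4)$. Table~\ref{tab:results} compares the bounds.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llll@{}}
\toprule
Setting & Earlier lower bound & Earlier upper bound & This paper\\
\midrule
Known universe & $\Omega(1/(c^2\log c))$ & $O(1/c^2)$ & $\Theta(1/(c^2\log c))$\\
At most $N$ active points & $\Omega(1/(c^2\log c))$ & $2/(c^2-1)$ & $2/c^2+O(1/c^4)$\\
The same, with fast updates & $\Omega(1/(c^2\log c))$ & $1-\epsilon_c$ & $\Theta(1/c^2)$\\
\bottomrule
\end{tabular}
\caption{Space exponents as $c$ grows. The first row is an exponent of the universe size $n$, and the others are exponents of $N$.}
\label{tab:results}
\end{table}

\paragraph{What the results leave open.}
Theorem~\ref{thm:known} shows that no argument using a fixed universe of $O(N)$ points can prove Theorem~\ref{thm:lower}. Our hard streams instead reveal a random configuration gradually, so that the algorithm cannot learn it. We do not determine the exact exponent at a given factor; at $c=2$ it lies in $[1/3,2/3]$. Our upper bounds have large constants and improve on earlier work only for large $c$.

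\section{Technical overview}

\subsection{Denoising before projecting}

A Gaussian projection can spread a cluster of $n$ points and unit radius over an interval of length about $\sqrt{\log n}$. A point at distance $c$ escapes this interval with probability $n^{-O(1/c^2)}$, which explains the usual exponent. To do better, we first move the points. Each moves by at most $\sqrt c$, which hardly affects distances of order $c$. Afterward every unit cluster has expected projected length $O(\sqrt{\log n/\log c})$.

To move a point, we add Gaussian noise, estimate the point by its posterior mean in $X$, and average over the noise. Nearby points have similar noisy observations, which limits the spread of their images. The price is the estimation error. Summed over all noise levels with the right weights, that error is only $O(\log n)$. We have $\Theta(\log c)$ dyadic noise levels available, and averaging over them divides the price by $\log c$.

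\subsection{Hiding a point behind translates}

Suppose the algorithm receives random subsets of $m+1$ translates of one configuration. If its memory is much smaller than $m$, it forgets which subset of a typical translate arrived. We use this to hide a target behind $m$ points, those points behind $m^2$ further points, and so on.

Each step moves the center of the configuration one unit away from the target, always in the same direction. It also spreads the configuration by one unit in independent directions. After $k$ steps there are $m^k$ points in a ball of radius about $\sqrt k$, at distance $k$ from the target.

An algorithm that remembers one step could recognize the special translate in the next. We prevent this by interleaving $m$ independent instances, of which only one survives the deletions. The last step is the largest, and it is needed only for the survivor. The whole stream therefore has length $O(m^k)$.

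\subsection{Further related work}

\paragraph{Embeddings and zero sets.}
For general metrics the exponent is $\Theta(1/c)$, both for embeddings into $\ell_\infty$~\cite{mat} and for streaming diameter~\cite{kpsw}. Our construction passes through random zero sets~\cite{aln}, using the random coloring device of Rao~\cite{rao}. Chang, Naor, and Ren~\cite{cnr} construct zero sets for a much wider class of spaces, with guarantees in terms of local growth. In the worst case their success probability is $n^{-O(1/c^2)}$. Lemma~\ref{lem:zero} improves this exponent for Euclidean sets. Saving a logarithm by averaging over scales is a familiar idea, used for instance by Lee and Naor~\cite{ln}.

\paragraph{Estimation and Gaussian width.}
Lemma~\ref{lem:area} is a known consequence of the relation between information and estimation error~\cite{gsv,verdu}. Zadik~\cite{zadik} and Pathak and Zhivotovskiy~\cite{pz} use such integral identities to study Gaussian width. The change of measure in Lemma~\ref{lem:denoise} is the PAC-Bayesian method~\cite{catoni}. We combine these tools to move a set so that all its unit balls have small width.

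\paragraph{Streaming.}
Jiang, Krauthgamer, and Sapir~\cite{jks} project to dimension $O(\log N/c^2)$ to save space for $k$-center. Theorem~\ref{thm:fast} combines that idea with hashing and a data structure from~\cite{gh}. Our lower bound follows~\cite{gh} in using random insertion bits and the entropy of the state, without a reduction to linear sketches. Averaging over independent instances is the standard direct-sum argument~\cite{bjks}.

\section{Model and preliminaries}\label{sec:model}

A dynamic stream changes the frequency of one point by $\pm1$ at each step. Frequencies start at zero and never become negative. We write $P$ for the set of points with positive frequency and $D$ for its diameter, with $D=0$ if $|P|\le1$. A stream is \emph{oblivious} if it does not depend on the algorithm's coins.

In Theorem~\ref{thm:known}, as in~\cite{kpsw}, we charge only for the changing state and not for tables determined by $X$. In Theorem~\ref{thm:fast}, points lie in $\{-\Delta,\dots,\Delta\}^d$, there are at most $T$ updates, and $|P|\le N$ always, where $N\ge2$. We put $\mathcal L=(d,\log N,\log(\Delta+2),\log((T+2)/\delta))$. Theorem~\ref{thm:lower} allows unlimited computation, free randomness, and a free clock.

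\paragraph{Tools used in the proofs.}
Balls $B(x,r)$ are closed. Relative entropy $\KL$ is in nats and mutual information $I$ is in bits. For probability measures $\mu,\mu'$ and bounded $\phi$, the Gibbs inequality states
\begin{equation}\label{eq:gibbs}
 \E_\mu\phi\le\KL(\mu\|\mu')+\ln\E_{\mu'}e^\phi .
\end{equation}
By Pinsker's inequality, the law of $(U,V)$ is within total variation distance $\sqrt{I(U;V)}$ of the product of its marginals. If $Z_0,\dots,Z_m$ are independent and $M$ has at most $2^s$ values, the chain rule gives $\sum_iI(M;Z_i)\le s$.

Theorem~\ref{thm:fast} also uses the following special case of~\cite[Lemma~8.1]{gh}.

\begin{lemma}[Explicitly stored points]\label{lem:explicit}
Consider an oblivious sequence of $T\poly(\mathcal L)$ insertions and deletions on a set of at most $K\le N\poly(\mathcal L)$ grid points. A randomized structure with space $K\poly(\mathcal L)$ and worst-case update time $\poly(\mathcal L)$ caches either zero or a current pair and its distance. With probability $1-\delta$, the cached value is always at least half the diameter of the set.
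\end{lemma}

\section{Reducing local Gaussian width}

Fix $X\subset\R^d$ with $|X|=n\ge2$. Let $W$ and $g$ be independent standard Gaussian vectors in $\R^d$.

\subsection{Construction}

For $t>0$, $z\in\R^d$ and $x\in X$, define the posterior mean and its error by
\[
 m_t(z)=\frac{\sum_{x'\in X}x'\,e^{-t\|z-x'\|^2/2}}{\sum_{x'\in X}e^{-t\|z-x'\|^2/2}},
 \qquad
 e_x(t)=\E\,\bigl\|m_t(x+W/\sqrt t)-x\bigr\|^2 .
\]
Given $R>1$, put $h=\sqrt{\ln n/\ln R}$. Let $\nu$ be the probability measure $dt/(2t\ln R)$ on $[h^2/R^2,h^2]$. We move $x$ to
\[
 \pi(x)=\int\pi_t(x)\,d\nu(t),
 \qquad\text{where}\qquad
 \pi_t(x)=\E\,m_t(x+W/\sqrt t).
\]

\subsection{Analysis}

\begin{lemma}[Total estimation error]\label{lem:area}
Every $x\in X$ satisfies $\int_0^\infty e_x(t)\,dt\le2\ln n$.
\end{lemma}
\begin{proof}
Consider the continuous function
\[
 F(t)=\E\ln\sum_{v\in X-x}\exp\Bigl(\sqrt t\,\langle W,v\rangle-\tfrac t2\|v\|^2\Bigr).
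\]
We have $F(0)=\ln n$, and the term $v=0$ gives $F(t)\ge0$. Write $[\,\cdot\,]$ for the average over $v$ with weights proportional to the summands. Completing the square shows that $[v]=m_t(x+W/\sqrt t)-x$. For $t>0$, differentiation and Gaussian integration by parts give
\[
 F'(t)=\frac{\E\langle W,[v]\rangle}{2\sqrt t}-\frac12\E\bigl[\|v\|^2\bigr],
 \qquad
 \E\langle W,[v]\rangle=\sqrt t\;\E\Bigl(\bigl[\|v\|^2\bigr]-\bigl\|[v]\bigr\|^2\Bigr).
\]
Hence $F'(t)=-e_x(t)/2$, and integration proves the lemma.
\end{proof}

\begin{lemma}[Local width after denoising]\label{lem:denoise}
For every $y\in X$, we have $\|\pi(y)-y\|\le R$ and
\[
 \E\max_{x\in X\cap B(y,1)}\langle g,\pi(x)-\pi(y)\rangle\le\frac52\sqrt{\frac{\ln n}{\ln R}} .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:area}, every $x\in X$ satisfies
\begin{equation}\label{eq:average}
 \int t\,e_x(t)\,d\nu(t)\le h^2 .
\end{equation}
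Since $t\ge h^2/R^2$ on the support of $\nu$, Jensen's inequality gives $\|\pi(y)-y\|^2\le\int e_y\,d\nu\le R^2$.

For the width bound, fix $y$ and $t$, and set $\lambda=t/h$. Define
\[
 \phi_g(z)=\lambda\langle g,m_t(z)-y\rangle-\tfrac{\lambda^2}{2}\|m_t(z)-y\|^2,
 \qquad
 \Lambda_t(g)=\ln\E_W\,e^{\phi_g(y+W/\sqrt t)} .
\]
For each $z$ we have $\E_g e^{\phi_g(z)}=1$. Thus $\E_g e^{\Lambda_t(g)}=1$, and so $\E_g\Lambda_t(g)\le0$.

Now let $x\in X\cap B(y,1)$. The laws of $x+W/\sqrt t$ and $y+W/\sqrt t$ have relative entropy $t\|x-y\|^2/2\le t/2$. Also $\E\|m_t(x+W/\sqrt t)-y\|^2\le2e_x(t)+2$. Applying \eqref{eq:gibbs} to these two laws and dividing by $\lambda$ yields
\[
 \langle g,\pi_t(x)-y\rangle\le\frac th\bigl(e_x(t)+1\bigr)+\frac h2+\frac ht\Lambda_t(g).
\]
We integrate against $\nu$, using \eqref{eq:average} and $t\le h^2$, to obtain
\[
 \langle g,\pi(x)-y\rangle\le\frac52h+h\int\frac{\Lambda_t(g)}t\,d\nu(t).
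\]
The right side does not depend on $x$ and has expectation at most $5h/2$. Finally, $\E\langle g,y-\pi(y)\rangle=0$.
\end{proof}

\section{Sketching and embedding a known universe}

\subsection{Random zero sets}

Say that $Z\subseteq X$ \emph{separates} the ordered pair $(x,y)$ \emph{with margin $r$} if $x\in Z$ and $Z\cap B(y,r)=\varnothing$.

\begin{lemma}[Zero sets]\label{lem:zero}
For $c\ge400$ and $\tau>0$, there is a random set $Z\subseteq X$ that separates each pair at distance at least $\tau$, with margin $\tau/c$, with probability at least
\[
 p=10^{-4}\,n^{-20000/(c^2\ln c)} .
\]
\end{lemma}
\begin{proof}
Rescale so that $\tau=c$. Take $\pi$ from Lemma~\ref{lem:denoise} with $R=\sqrt c\le c/20$, so that $h^2=2\ln n/\ln c$. Put
\[
 a=1+100h/c,\qquad \psi(z)=\langle g,\pi(z)\rangle .
\]
Partition the line into intervals of length $ac/3$ and select each independently with probability $1/2$. Let $Z$ consist of the points that $\psi$ maps into selected intervals.

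Fix $x,y$ with $\|x-y\|\ge c$, and let $v=\pi(y)-\pi(x)$. Then $\|v\|\ge0.9c$. Every $z\in X\cap B(y,1)$ satisfies $\|\pi(z)-\pi(y)\|\le1+2R\le0.11c$. Decompose $g=g_1v/\|v\|+g^\perp$ into independent parts parallel and orthogonal to $v$, and define
\[
 \Xi=\max_{z\in X\cap B(y,1)}\bigl|\langle g^\perp,\pi(z)-\pi(y)\rangle\bigr| .
\]
By Jensen's inequality, Lemma~\ref{lem:denoise} remains valid with $g^\perp$ in place of $g$. Applying it to both signs gives $\E\,\Xi\le5h$. With probability at least $1/2$, therefore, $\Xi\le10h\le0.1ac$. Independently,
\[
 \Pr[a\le g_1\le2a]\ge\frac{e^{-(a+1)^2/2}}{\sqrt{2\pi}}\ge\frac{e^{-4-10^4h^2/c^2}}{\sqrt{2\pi}} .
\]
When both events occur,
\[
 |\psi(x)-\psi(y)|\ge0.9ac,
 \qquad
 |\psi(z)-\psi(y)|\le0.32ac\quad\text{for all }z\in X\cap B(y,1).
\]
The image of the ball then meets at most three intervals, and none contains $\psi(x)$. The selection separates $(x,y)$ with probability at least $1/16$. The product of the three probabilities is at least $p$.
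\end{proof}

Draw $K=\lceil3\ln n/p\rceil$ independent sets. The probability that some pair is missed is at most $n^2e^{-pK}<1$. For each integer $j$ we may thus fix sets $Z_{j,1},\dots,Z_{j,K}$ such that
\begin{equation}\label{eq:family}
 \|x-y\|\ge2^j\quad\Longrightarrow\quad\text{some $Z_{j,i}$ separates $(x,y)$ with margin $2^j/c$.}
\end{equation}

\subsection{The sketch}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
For a target factor below $800$, keep all $n$ frequencies. This fits the bound when $C$ is large. It remains to achieve factor $2c$ for $c\ge400$.

Use the $O(\log(2\Phi))$ integers $j$ for which $[2^j,2^{j+1})$ contains a distance of $X$. For each such $j$ and each $i$, keep the total frequencies of the two sets
\[
 Z_{j,i}\qquad\text{and}\qquad\{y\in X:Z_{j,i}\cap B(y,2^j/c)=\varnothing\}.
\]
Return $2^j/c$ for the largest $j$ at which both counters of some $i$ are positive. Return zero if there is none.

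Two positive counters certify two current points more than $2^j/c$ apart, so the answer is at most $D$. If $2^j\le D<2^{j+1}$, apply \eqref{eq:family} to a diametral pair. It shows that the answer is at least $2^j/c\ge D/(2c)$.
\end{proof}

\subsection{The embedding}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
We achieve distortion $16c$ for $400\le c\le n$. Larger $c$ reduces to $c=n$, and bounded $c$ or $n$ is covered by the isometric embedding into $\ell_\infty^n$. We combine the scales by the usual contraction of short distances.

Let $\rho_j$ be the shortest-path pseudometric on $X$ obtained by replacing all distances at most $2^j/n^3$ by zero. A simple path has fewer than $n$ edges, so
\[
 \|x-y\|-2^j/n^2\le\rho_j(x,y)\le\|x-y\| .
\]
Put $f_{j,i}(x)=\min\{\rho_j(x,Z_{j,i}),2^j/c\}$, where the distance to the empty set is infinite. Fix $x_0\in X$ and $Q=\lceil\log_2(16n^3)\rceil$. For each residue $r$ modulo $Q$ and each $i\le K$, take the coordinate
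\[
 F_{r,i}(x)=\sum_{j\equiv r}\bigl(f_{j,i}(x)-f_{j,i}(x_0)\bigr).
\]
Terms with large $j$ vanish, and the rest converge geometrically. The number of coordinates is $QK$, as claimed.

Consider a pair at distance $\ell>0$. Terms with $2^j\ge n^3\ell$ contribute nothing to $F_{r,i}(x)-F_{r,i}(y)$. The term with the largest remaining $j$ contributes at most $\ell$ in absolute value. All others have $2^j\le\ell/16$ and together contribute at most $\ell/(8c)$. Thus each coordinate is $2$-Lipschitz.

Now choose $j$ with $2^j\le\ell<2^{j+1}$, let $r\equiv j$, and take $i$ from \eqref{eq:family}. This $j$ is the largest remaining index in its residue class. Moreover,
\[
 f_{j,i}(x)=0,\qquad f_{j,i}(y)\ge2^j/c-2^j/n^2\ge\ell/(4c).
\]
The coordinate therefore differs by at least $\ell/(8c)$, and the distortion is at most $16c$.

\paragraph{Optimality.}
The lower bound is a standard concentration argument. Let $d=\lfloor\ln n/\ln(9c)\rfloor$; the claim is trivial if $d<2$. Take a $1/(4c)$-net of the unit sphere in $\R^d$ with at most $(9c)^d$ points, and pad it to $n$ points.

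Suppose a $1$-Lipschitz map $F$ into $\ell_\infty^M$ contracts its distances by at most $c$. Extend each coordinate to a $1$-Lipschitz function on the sphere. Comparing with the nearest net points gives $\|F(u)-F(-u)\|_\infty\ge1/c$ for every unit vector $u$. Each function $F_i(u)-F_i(-u)$ is odd and $2$-Lipschitz. By L\'evy's inequality, its absolute value reaches $1/c$ on measure at most $2e^{-\Omega(d/c^2)}$. These $M$ sets cover the sphere, so $M\ge\frac12e^{\Omega(d/c^2)}$.
\end{proof}

\section{Maintaining a witness with fast updates}

\subsection{Algorithm}

Put $\alpha=c/96\ge1$ and $k=\lceil\ln N/\alpha^2\rceil$. We run $O(\log((T+2)/\delta))$ independent copies of the following structure for each power of two $w\in[1/16,\sqrt d\Delta]$.

Draw a uniform matrix $A\in\{\pm1\}^{k\times d}$. The \emph{cell} of $x$ is $\lfloor Ax/w\rfloor\in\mathbb Z^k$. A pairwise-independent hash sends cells to $B$ buckets, where $B$ is the least power of two above $100\cdot13^k$.

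For each $i\le\lceil\log_2N\rceil+2$, draw $O(\log N)$ pairwise-independent samples of the point keys at rate $2^{-i}$. A \emph{class} consists of the points in one bucket and one sample. For each class, keep the moments $C_e=\sum_\kappa f_\kappa\kappa^e$ for $e=0,1,2$, where $f_\kappa$ is the frequency of the integer key $\kappa$. As in~\cite[Lemma~7.1]{gh}, the class has exactly one current point if and only if $C_0>0$ and $C_0C_2=C_1^2$. Its key is then $C_1/C_0$.

Let $P'\subseteq P$ be the set of points that are alone in some class, over all copies. We store $P'$ with reference counts and pass its changes to the structure of Lemma~\ref{lem:explicit}. That structure supplies the answer.

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
An update touches $\poly(\mathcal L)$ classes and causes at most two changes to $P'$ per class. Nonempty classes are kept in a balanced tree, so the worst-case update time is $\poly(\mathcal L)$. The space is $B\poly(\mathcal L)=N^{O(1/c^2)}\poly(\mathcal L)$. The changes to $P'$ do not depend on the coins used in Lemma~\ref{lem:explicit}.

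Fix a time with $D>0$ and a copy with $D/16<w\le D/8$. We show that, with constant probability, this copy recovers two points at distance at least $D/(48\alpha)$. Repetition and Lemma~\ref{lem:explicit} then give factor $96\alpha=c$ at all times.

For a unit vector $v$ we have $\E e^{\|Av\|^2/4}\le2^{k/2}$, so $\Pr[\|Av\|>6\alpha\sqrt k]\le N^{-8}$. Also $\E\|Av\|^2=k$ and $\E\|Av\|^4\le3k^2$. The Paley--Zygmund inequality gives $\Pr[\|Av\|\ge\sqrt k/2]\ge3/16$. With probability at least $1/6$, then, no pair in $P$ expands by more than $6\alpha\sqrt k$, and a fixed diametral pair has projected distance at least $4w\sqrt k$. Condition on this event.

In a nonempty bucket, some sampling rate has expected sample size $\mu\in(1/4,1/2]$. Such a sample is a singleton with probability at least $\mu-\mu^2\ge3/16$. Hence, with probability at least $0.99$, every nonempty bucket contributes a point to $P'$. We distinguish two cases.
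\begin{itemize}
\item At most $2\cdot13^k$ cells are occupied. With probability at least $0.96$, the two cells of the diametral pair share their buckets with no other occupied cell. Cells have diameter $w\sqrt k$ in the projection, so their recovered points have projected distance at least $2w\sqrt k$.
\item More cells are occupied. Fix $2\cdot13^k$ of them. Each collides with another of these with probability at most $1/50$. By Markov's inequality, more than $13^k$ buckets are nonempty with probability at least $0.96$. The recovered points then occupy more than $13^k$ cells. A ball of radius $3w\sqrt k$ has volume less than $(13w)^k$ and cannot contain all these cells. Again two recovered points have projected distance at least $2w\sqrt k$.
\end{itemize}
In both cases the original distance is at least $w/(3\alpha)>D/(48\alpha)$.
\end{proof}

\section{A sharp lower bound on short streams}

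Fix $k\ge2$ and $1\le c<\sqrt{2k}$, and choose $\varepsilon>0$ with $c^2(1+\varepsilon)<2k$. For large $N$, put
\[
 m=\lfloor(N/5)^{1/k}\rfloor,\qquad d=\lceil C_{c,k}\log N\rceil,\qquad Q=1000kd,
\]
where $C_{c,k}$ is sufficiently large. Points are computed in $\mathbb Z_Q^d$ and presented to the algorithm as elements of $\{0,\dots,Q-1\}^d$. A \emph{sign vector} is a uniform element of $\{\pm1\}^d$.

\subsection{The input and the decoder}

\subsubsection{One instance}

Draw a uniform $q\in\mathbb Z_Q^d$ and independent sign vectors $u$ and $v^\sigma_{i,a}$, for $\sigma\in\{+,-\}$, $i\in[k]$ and $a\in[m]$. An instance has two sides, of depths $k_+=k$ and $k_-=k-1$. For $0\le\ell\le k_\sigma$, its \emph{layer} $S^\sigma_\ell$ is the list
\[
 q+\sigma(k-\ell)u+v^\sigma_{1,a_1}+\dots+v^\sigma_{\ell,a_\ell},
 \qquad(a_1,\dots,a_\ell)\in[m]^\ell .
\]
The points $S^\pm_0=q\pm ku$ are the \emph{targets}. The layers $S^+_k$ and $S^-_{k-1}$ are \emph{final}, and the remaining layers are \emph{intermediate}.

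Draw a fair bit $b$. For each layer with $\ell\ge1$, draw an independent uniform mask $X^\sigma_\ell\in\{0,1\}^{[m]^\ell}$. Put $X^+_0=X^-_0=1-b$.

For $0\le\ell<k_\sigma$, the \emph{window} $(\sigma,\ell)$ consists of $m+1$ groups, each indexed by $[m]^\ell$.
\begin{itemize}
\item The \emph{old group} is $S^\sigma_\ell$, with the complementary mask $Y=\mathbf1-X^\sigma_\ell$.
\item The $m$ \emph{new groups} are the slices of $S^\sigma_{\ell+1}$ obtained by fixing $a_{\ell+1}$. Their masks are the corresponding slices of $X^\sigma_{\ell+1}$.
\end{itemize}
The old group takes an independent uniform position $\iota\in\{0,\dots,m\}$, and the new groups fill the other positions in order. Let $G$ be the resulting ordered list of groups, without masks. Running the window means inserting, in this order, the points whose mask bit is one.

After all windows have run, every intermediate point has been inserted exactly once. The targets have been inserted if and only if $b=1$.

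\begin{lemma}[Symmetry of a window]\label{lem:symmetry}
In each window, $G$, $\iota$ and $Y$ are independent, and $\iota$ and $Y$ are uniform.
\end{lemma}
\begin{proof}
Put $o=q+\sigma(k-\ell-1)u$, and let $A$ be the list of sums $v^\sigma_{1,a_1}+\dots+v^\sigma_{\ell,a_\ell}$. The old group is $o+\sigma u+A$, and the new groups are $o+v^\sigma_{\ell+1,a}+A$. Because $q$ is uniform, $o$ is independent of all the sign vectors. Given $o$ and $A$, the $m+1$ shifts are independent sign vectors. The law of $G$ therefore does not depend on $\iota$. The mask $Y$ is uniform and is drawn independently of all locations and positions.
\end{proof}

\subsubsection{The stream}

Draw independent instances $\mathcal I_1,\dots,\mathcal I_m$, each including its masks and positions. Draw an independent uniform $J\in[m]$. The stream has three phases.
\begin{enumerate}
\item For each of $(+,0),(-,0),\dots,(+,k-2),(-,k-2)$ in turn, perform one \emph{round}: run that window for $\mathcal I_1,\dots,\mathcal I_m$ in order.
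\item Run the window $(+,k-1)$ for $\mathcal I_J$ only.
\item In a fixed order, delete all inserted points of the other instances and all intermediate layers of $\mathcal I_J$.
\end{enumerate}
At most $m\cdot4m^{k-1}+m^k\le N$ points are involved. The deletions do not depend on the masks of $\mathcal I_J$ or on its bit $b_J$.

\begin{lemma}[The diameter gap]\label{lem:gap}
With probability at least $0.99$, the stream is short and every factor-$c$ estimate $L$ of its final diameter satisfies
\[
 b_J=1\quad\Longleftrightarrow\quad L>\sqrt{2k(1+\varepsilon)d}.
\]
\end{lemma}
\begin{proof}
Points from different instances coincide with probability $Q^{-d}$. Two different entries of one instance differ by a nonzero integer combination of independent sign vectors, with coefficients at most $2k$ in absolute value. Since $Q>4k$, they coincide with probability at most $2^{-d}$. Thus all the points involved are distinct except with probability $N^22^{-d}$, and then the stream is short.

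Every point of $\mathcal I_J$ is within $k$ of $q$ in each coordinate before reduction modulo $Q$. Except with probability $2kd/Q=0.002$, the reduction changes none of them.

Before reduction, two points in the final layers differ by a signed sum of at most $2k$ independent sign vectors. For opposite sides, these are the $k+(k-1)$ vectors $v$ and the vector $u$. Each squared coordinate of the difference has mean at most $2k$ and lies in $[0,4k^2]$. By Hoeffding's inequality and a union bound, all these squared distances are at most $2k(1+\varepsilon)d$, except with probability $N^2e^{-\varepsilon^2d/(2k^2)}$. Our choice of $d$ makes the total failure probability at most $0.01$.

If $b_J=0$, only points of the final layers survive, so $L\le\sqrt{2k(1+\varepsilon)d}$. If $b_J=1$, both targets survive. Then $L\ge2k\sqrt d/c>\sqrt{2k(1+\varepsilon)d}$.
\end{proof}

\subsection{What one window reveals}

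Suppose the algorithm uses $s_0$ bits. Add the update count to its state, giving $s=s_0+\lceil\log_2(2N+1)\rceil$ bits. By Lemma~\ref{lem:gap} and averaging, we can fix its coins so that a function of the final state equals $b_J$ with probability at least $2/3-0.01>0.65$.

The algorithm is now a deterministic automaton with at most $2^s$ states. Complete its transition table arbitrarily, so that it accepts any sequence of updates. For a window $\omega$, let $M_\omega$ be the state just before $\omega$ runs for $\mathcal I_J$.

\begin{lemma}[The state hides the instance]\label{lem:hide}
For every window $\omega$, we have $I(M_\omega;\mathcal I_J\mid J)\le s/m$.
\end{lemma}
\begin{proof}
Let $M^*$ be the state at the start of the round containing $\omega$. For the last window, let it be the state at the end of the first phase. In both cases $(M^*,\mathcal I_1,\dots,\mathcal I_m)$ is independent of $J$. Given $J=j$, the state $M_\omega$ is a function of $M^*$ and $\mathcal I_{<j}$. Independence of the instances gives
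\[
 I(M_\omega;\mathcal I_j\mid J=j)\le I(M^*,\mathcal I_{<j};\mathcal I_j)=I(M^*;\mathcal I_j\mid\mathcal I_{<j}).
\]
The right sides sum to $I(M^*;\mathcal I_1,\dots,\mathcal I_m)\le s$.
\end{proof}

Fix a state $M$ and a list of groups $G$. Let $\bar\mu(M,G)$ be the law of the state after running these groups from $M$ with independent uniform masks. Let $\mu(M,G,i,y)$ be the same law when the mask at position $i$ is fixed to $y$. Write $\Gamma(M,G,i,y)\in[0,1]$ for the total variation distance between these two laws.

\begin{lemma}[The old mask is forgotten]\label{lem:forget}
For every window $\omega$ of $\mathcal I_J$, with data $(G,\iota,Y)$,
\[
 \E\,\Gamma(M_\omega,G,\iota,Y)\le2\sqrt{s/m}.
\]
\end{lemma}
\begin{proof}
First fix $M$ and $G$. Let $Z_0,\dots,Z_m$ be independent uniform masks and let $M'$ be the resulting state. Then $\sum_iI(M';Z_i)\le s$. Pinsker's inequality and concavity give
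\[
 \frac1{m+1}\sum_{i=0}^m\E\,\Gamma(M,G,i,Z_i)
 \le\frac1{m+1}\sum_{i=0}^m\sqrt{I(M';Z_i)}\le\sqrt{s/m}.
\]
By Lemma~\ref{lem:symmetry}, this would bound the required expectation if $M_\omega$ and $\mathcal I_J$ were independent given $J$. By Lemma~\ref{lem:hide} and Pinsker's inequality, their actual law is within total variation distance $\sqrt{s/m}$ of that product law, on average over $J$. Since $\Gamma\in[0,1]$, passing to the actual law adds at most $\sqrt{s/m}$.
\end{proof}

\subsection{From the windows to the space bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
List the windows of $\mathcal I_J$ in stream order as $\omega_1,\dots,\omega_{2k-1}$. In experiment $H_t$, every window of $\mathcal I_J$ after $\omega_t$ uses a fresh uniform mask on its old group. All other updates are unchanged, including the deletions. The modified streams need not be legal, but the automaton is defined on them.

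Experiment $H_{2k-1}$ is the actual stream. In $H_0$ the bit $b_J$ is never used, so the final state is independent of it.

Compare $H_t$ with $H_{t-1}$, where $1\le t\le 2k-1$. Both agree with the actual stream until $\omega_t$ begins. Condition on $J$, on the other instances, and on the locations, positions and bit $b_J$ of $\mathcal I_J$. Condition also on the masks used in its earlier windows. This fixes $M_{\omega_t}$ and the data $(G,\iota,Y)$ of $\omega_t$.

The masks of the new groups in $\omega_t$ remain independent and uniform. Hence the state after this window has law
\[
 \mu(M_{\omega_t},G,\iota,Y)\ \text{ in }H_t,
 \qquad
 \bar\mu(M_{\omega_t},G)\ \text{ in }H_{t-1}.
\]
Neither experiment uses those new masks again. Their only later use would be on the old group of the next window on the same side, and both experiments give that group a fresh mask. The remaining updates thus have the same conditional law in both experiments and are independent of the state after $\omega_t$.

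By Lemma~\ref{lem:forget}, the joint laws of $b_J$ and the final state in $H_t$ and $H_{t-1}$ are within total variation distance $2\sqrt{s/m}$. The decoder succeeds with probability more than $0.65$ in $H_{2k-1}$ and exactly $1/2$ in $H_0$. Therefore
\[
 0.15\le2(2k-1)\sqrt{s/m},\qquad\text{so}\qquad s\ge\frac m{1000k^2}.
\]
Removing the clock leaves $s_0=\Omega_{c,k}(N^{1/k})$. For $c\ge\sqrt2$, take $k=\lfloor c^2/2\rfloor+1$. Then $k\ge2$, $c^2<2k$, and $1/k\ge2/(c^2+2)$.
\end{proof}

\section*{AI Use Statement}
This paper was written by an AI system. Its proofs have not been refereed or formally verified.

\end{document}
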